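\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\Ta}{\Theta}
\newcommand{\vp}{\varphi}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
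\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\zh}{z_{\mathrm{hi}}}
\newcommand{\zm}{z_{\mathrm{mid}}}

\begin{document}

\title[Almost sure growth bounds for BBM]
{Almost sure growth bounds and optimal smoothing for the Benjamin-Bona-Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Benjamin-Bona-Mahony equation with Gaussian initial data in $H^{\al-\frac12-}(\T)$, $\frac14<\al\le\frac12$. Forlano (2026) proved almost sure global well-posedness with a polynomial growth bound. The exponent given by that proof diverges as $\al\downarrow\frac14$. We prove the bound with the exponent $\frac{15-10\al}{3+10\al}+$, which is less than $\frac{25}{11}$ in the whole range. We also show that the nonlinear part of the solution does grow polynomially, and we determine its exact regularity. The main tool is a probabilistic estimate for the high-frequency linearised equation which holds simultaneously for all time-dependent potentials in a ball of $H^1$.
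\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of rough real-valued solutions to the Benjamin-Bona-Mahony equation (BBM)
\begin{equation}\label{BBM0}
\dt u-\partial_{xxt}u+\dx u+\tfrac12\dx(u^2)=0,\qquad u|_{t=0}=u_0,
\end{equation}
on $\T=\R/2\pi\Z$, a model for long water waves \cite{BBM}. As in \cite{F26}, we replace $u$ by $u+1$ and work with
\begin{equation}\label{BBM}
\dt u=-\tfrac12\vp(u^2),\qquad \vp:=(1-\dx^2)^{-1}\dx .
\end{equation}
Smooth solutions conserve the $H^1$ norm. The equation is globally well-posed in $L^2$ \cite{BT,Rou} and ill-posed in Sobolev spaces of negative index \cite{Pan,F20}.

Below $L^2$ one turns to the random data
\begin{equation}\label{data}
u_0=u_0^\omega=\sum_{n\in\Z}\frac{g_n(\omega)}{\jb n^\al}e^{inx},
\end{equation}
where the $g_n$ are standard complex Gaussians, independent apart from the condition $g_{-n}=\overline{g_n}$, and $g_0$ is real. Almost surely $u_0\in H^{\al-\frac12-}\setminus H^{\al-\frac12}$, so the deterministic theory stops at $\al=\frac12$. For $\al>\frac14$ the square of $u_0$, with its mean removed, is a well-defined distribution $\QQ$ (Lemma~\ref{LEM:obj}). Since $\vp$ annihilates constants, we say that $u=u_0+v$ solves \eqref{BBM} if
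\begin{equation}\label{veq}
v(t)=-\frac12\int_0^t\vp\big(\QQ+2u_0v+v^2\big)\,dt'.
\end{equation}
For $\al\le\frac14$ the variance of $\QQ$ is infinite and this solution theory breaks down; see \cite{F20,LLOT,OT}.

Forlano \cite{F20} solved \eqref{veq} locally in time for $\al>\frac14$, and globally for $\al=\frac12$. Recently, in \cite[Theorem 1.1]{F26}, he obtained global solutions for all $\al>\frac14$. For $\al\le\frac12$ they satisfy
\begin{equation}\label{old}
u-u_0\in C(\R;H^{3\al-\frac12-}),\qquad \|u(t)\|_{H^{\al-\frac12-}}\le C(\omega)(1+|t|)^{a}
\end{equation}
for some $a=a(\al)$. The exponent is not computed there. Optimising the parameters in \cite[Section 4]{F26}, we find $a=\frac{4-4\al}{4\al-1}+$. We know of no better bound for these data, and of no lower bound. Growth estimates for much smoother data can be found in \cite{GLT,Mer}, and for odd power nonlinearities in \cite{Bar}.

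We improve both statements in \eqref{old}. Write $\CC^s=B^s_{\infty,\infty}(\T)$.

\begin{theorem}\label{THM}
Let $\frac14<\al\le\frac12$, let $u_0$ be as in \eqref{data}, and put
\[
a_+=\frac{15-10\al}{3+10\al},\qquad a_-=\frac{5-8\al}{3+8\al}.
\]
Almost surely, \eqref{BBM} has a unique solution $u\in u_0+C(\R;H^{\frac14}(\T))$ with data $u_0$, and the following hold for every $\eps>0$.
\begin{itemize}
\item[(i)] For all $t\in\R$,
\[
\|u(t)\|_{H^{\al-\frac12-\eps}}+\|u(t)-u_0\|_{H^{1/4}}\le C(\omega,\eps)(1+|t|)^{a_++\eps}.
\]
\item[(ii)] For all $T\ge T_0(\omega,\eps)$,
\[
\sup_{0\le t\le T}\|u(t)-u_0\|_{H^{1/4}}\ge T^{a_--\eps}.
\]
\item[(iii)] We have $u-u_0\in C(\R;\CC^{2\al-\eps}\cap H^{2\al-\eps})$, whereas $u(t)-u_0\notin H^{2\al}$ for every $t\ne0$.
\end{itemize}
\end{theorem}

Part (i) is the main result. At $\al=\frac12$ it lowers the exponent from $2$ to $\frac54$, at $\al=\frac13$ from $8$ to $\frac{35}{19}$, and in the limit $\al\downarrow\frac14$ from $\infty$ to $\frac{25}{11}$. Its proof does not use the global result of \cite{F26}. Part (ii) shows that the growth of the nonlinear part is in fact of polynomial order. Part (iii) identifies the amount of smoothing; its positive half is a short bootstrap.

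Let us describe the proof of (i). Like \cite{F20,F26}, it uses the $I$-method of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}, which was adapted to the stochastic setting in \cite{GKOT}. The modes $|n|\le N$ of $u_0$ have $H^1$ norm $A\approx N^{\frac32-\al}$. With cutoff frequency $K$, the $I$-method controls a solution of this size for a time $K^{\frac32}/A$. If it is applied to $u$ itself, then $K=N$ and this time is $N^\al$. We reach the time $N^{\al+\frac3{10}-}$ by taking $K\gg N$. For this, the modes above $N$ must be removed before the energy is measured. We write $u=y+z$, where $z$ carries these modes and approximately solves
\begin{equation}\label{lin}
\dt z+\vp(Vz)=0,
\end{equation}
with $V$ the low-frequency part of $u$. The energy estimate for $y$ closes if $z$ keeps the pointwise bounds of a Gaussian field.

The idea of placing low-high interactions in the linear evolution of the random data is due to Bringmann \cite{Bri} and Deng-Nahmod-Yue \cite{DNY}. In those works the potential is independent of the data on which it acts. Here $V$ depends on all of $u_0$, and over such long times we have no stability estimate that would allow us to replace it by an independent potential. We therefore treat \emph{all} $V$ in a ball of $L^\infty_tH^1_x$ at once, allowing a small error in \eqref{lin}; see Proposition~\ref{PROP:lin}.

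There are two steps. The modes of $V$ below $N^{\frac35}$ generate few essentially different propagators, which we count by means of a Magnus expansion \cite{Mag}. The remaining modes generate too many. We replace them by white noise in time, which is independent of $u_0$, and recover the effect of any given $V$ by shifting the noise and averaging over it. Gaussian concentration converts the entropy of the shift into the size of the error, in the spirit of Talagrand's transportation inequality \cite{Tal}.

\begin{remark}
We do not determine the optimal exponent. Heuristically, frequency $N$ is affected by the nonlinearity at time $N^{\al+\frac12}$. If the energy of the lower modes is by then evenly shared among them, the exponent is $\frac{2-2\al}{1+2\al}$, which lies between $a_-$ and $a_+$. Our argument uses nothing about the low modes except their total energy, and so cannot detect such equidistribution. Also, (ii) does not decide whether $\|u(t)\|_{H^{\al-\frac12-\eps}}$ is unbounded.
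\end{remark}

\begin{remark}
The laws of $u_0$ and $u_0+1$ are equivalent. Hence, as in \cite[Remark 1.2]{F26}, Theorem~\ref{THM} also holds for \eqref{BBM0}.
\end{remark}

\section{Deterministic and probabilistic preliminaries}

We give $\T$ the normalised measure. Fix a smooth even $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $l$, let $\P_{\le l}$ have symbol $\chi(n/l)$, and put $\P_{>l}=\Id-\P_{\le l}$, $\P_1=\P_{\le1}$ and $\P_l=\P_{\le l}-\P_{\le l/2}$ for $l\ge2$. Throughout,
\[
\be=\tfrac12-\al\in[0,\tfrac14),\qquad \g=\be+\delta<\tfrac14,
\]
where $0<\delta<\frac1{30}$ is sufficiently small. The main parameter $N\in2^{20\N}$ is large in terms of $\al$ and $\delta$, and
\begin{equation}\label{par}
J=N^{\frac35},\qquad K=N^{\frac54},\qquad M=N^{\frac75},\qquad W=N^{\frac95}=J^3,\qquad \rho=N^\delta.
\end{equation}
Constants in $\les$ may depend on $\al$ and $\delta$. We write $X\lea Y$ if $X\les\rho^CY$ with an \emph{absolute} constant $C$.

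\subsection{Deterministic estimates}

Let $\|f\|_{H^s_M}=\|\jb{n/M}^s\widehat f(n)\|_{\ell^2}$. The first lemma holds for any dyadic $M\ge1$, with a uniform constant.

\begin{lemma}\label{LEM:prod}
If $\|\P_{\le l}z\|_{L^\infty}\le\Ld(l/M)^\g$ for all $l\ge M$, then $\|fz\|_{H^{-3/4}_M}\les\Ld\|f\|_{H^{1/4}_M}$.
\end{lemma}

\begin{proof}
Put $f_M=\P_{\le M}f$ and $f_l=\P_lf$ for $l>M$, and normalise $\|f\|_{H^{1/4}_M}=1$. Then
\begin{equation}\label{para}
fz=\sum_{l\ge M}f_l\,\P_{\le8l}z+\sum_{l\ge M}\sum_{l'>8l}f_l\,\P_{l'}z.
\end{equation}
A term of the first sum has $L^2$ norm $\les\Ld(l/M)^{\g-\frac14}$. A term of the second has frequencies of size $l'$, so its $H^{-3/4}_M$ norm is $\les\Ld(l/M)^{-\frac14}(l'/M)^{\g-\frac34}$. Both bounds are summable.
\end{proof}

Let $I$ be the Fourier multiplier with symbol $m(n)=\min(1,(K/|n|)^{\frac34})$. Since $N\le K\le M$,
\begin{equation}\label{Ibd}
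\|f\|_{H^{1/4}}\le\|If\|_{H^1},\quad
\|I\vp f\|_{H^1}\les\|f\|_{H^{-3/4}_M},\quad
\|\P_{>N/16}f\|_{H^{1/4}_M}\les N^{-1}\|If\|_{H^1}.
\end{equation}
The next estimate is the case $s=\frac14$ of \cite[Lemma 4.3]{F26}. We include the short proof.

\begin{lemma}\label{LEM:comm}
For smooth real $y$, we have $\big|\int_\T Iy\,\dx I(y^2)\,dx\big|\les K^{-\frac32}\|Iy\|_{H^1}^3$.
\end{lemma}

\begin{proof}
Let $\psi(\xi)=\xi m(\xi)^2$. After symmetrisation, the integral is
\[
-\frac i3\sum_{n_1+n_2+n_3=0}\big(\psi(n_1)+\psi(n_2)+\psi(n_3)\big)\widehat y(n_1)\widehat y(n_2)\widehat y(n_3).
\]
Assume $|n_1|\ge|n_2|\ge|n_3|$. The multiplier vanishes unless $|n_1|>K$, in which case $\jb{n_i}m(n_i)\gtrsim K$ for $i=1,2$. As $\psi$ is odd and $|\psi'|\le m^2$, the multiplier is bounded by $2|n_3|m(n_3)^2$. Cauchy-Schwarz bounds the sum by $CK^{-2}\|m\|_{\ell^2}\|Iy\|_{H^1}^3$, and $\|m\|_{\ell^2}\les K^{\frac12}$.
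\end{proof}

Given a family $F_\ld(x)$, $\ld\in\R$, and a real function $w$ on $\T$, we write $F_w(x)=F_{w(x)}(x)$.

\begin{lemma}\label{LEM:comp}
Let $F$ and $w$ be smooth, $\|\dx w\|_{L^\infty}\le MN$ and $0<s<1$. Suppose that
\[
\|\P_lF_\ld\|_{L^\infty}+M\|\P_l\partial_\ld F_\ld\|_{L^\infty}\le\Ld l^s
\]
for all $l$ and all $\ld$ in the range of $w$. Then $\|\P_{\le l}(F_w)\|_{L^\infty}\les_s\Ld l^s$ for all $l\ge N$.
\end{lemma}

\begin{proof}
Write $F_w=\sum_{l'}(\P_{l'}F)_w$. The terms with $l'\le l$ are bounded directly. For $l'>l$ put $F'=\dx^{-1}\P_{l'}F$. By the chain rule,
\[
(\P_{l'}F)_w=\dx(F'_w)-(\dx w)(\partial_\ld F')_w.
\]
Hence $\|\P_{\le l}((\P_{l'}F)_w)\|_{L^\infty}\les(l+N)\Ld(l')^{s-1}$, and we sum over $l'$.
\end{proof}

\subsection{Probabilistic estimates}

We use Wick's formula and the equivalence of moments on Wiener chaoses of bounded order; see \cite{Jan}. Since $\al>\frac14$,
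\begin{equation}\label{conv}
\sum_{n_1+n_2=n}\jb{n_1}^{-2\al}\jb{n_2}^{-2\al}\les\jb n^{4\be-1}\log(2+|n|).
\end{equation}
For dyadic $L$, set $u_0^L=\P_{\le L}u_0$ and
\[
Z_\ld=e^{-\ld\vp}\P_{>M}u_0^L,\qquad \mu=\int_\T Z_\ld^2\,dx,\qquad Q_\ld=Z_\ld^2-\mu.
\]
The number $\mu$ does not depend on $\ld$, because $e^{-\ld\vp}$ is unitary.

\begin{lemma}\label{LEM:obj}
\textup{(a)} Almost surely, as $L\to\infty$, $u_0^L\to u_0$ in $\CC^{-\g}$, and $(u_0^L)^2-\int(u_0^L)^2dx$ converges in $\CC^{-2\g}$ to a limit $\QQ$.

\textup{(b)} For each $L$, outside an event of probability $O(N^{-1})$ uniformly in $L$, we have
\[
\|\P_lu_0\|_{L^\infty}+\|\P_lZ_\ld\|_{L^\infty}\le\rho l^\g,\qquad
\|\P_lQ_\ld\|_{L^\infty}+M\|\P_l\partial_\ld Q_\ld\|_{L^\infty}\le\rho l^{2\g}
\]
for all $l$ and all $|\ld|\le N^2$.
\end{lemma}

\begin{proof}
At a fixed point $(\ld,x)$, the two linear fields in (b) have $L^2(\Omega)$ norm $\les l^\be$. By \eqref{conv}, $\P_lQ_\ld$ has $L^2(\Omega)$ norm $\les l^{2\be}\log(2l)$. Each derivative in $\ld$ gains a factor $O(M^{-1})$, and each derivative in $x$ costs $O(l)$. Apply the equivalence of moments, and Sobolev's embedding on the $O(N^2l)$ rectangles of size $1\times l^{-1}$. By Markov's inequality, the bounds at frequency $l$ fail with probability at most $C_pN^2l(\rho l^{\delta/2})^{-p}$. Taking $p$ large and summing in $l$ gives (b).

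Part (a) is essentially \cite[Proposition 2.6]{F20}. It follows by applying the same computation to the difference of two consecutive truncations, since restricting \eqref{conv} to $\max|n_i|>L$ gains a factor $(\jb n/L)^\eps$ for small $\eps>0$.
\end{proof}

The lower bounds will be obtained by testing \eqref{veq} against
\[
\phi_l=f_l^2,\qquad f_l=\sum_{l<n\le2l}\jb n^{-\al}g_ne^{inx}.
\]

\begin{lemma}\label{LEM:test}
Let $\eps>0$. Almost surely, $\liminf_{l\to\infty}l^{-2\be}\|\phi_l\|_{L^2}<\infty$, and for all large dyadic $l$,
\[
\|\phi_l\|_{L^\infty}\le l^{2\be+\eps},\qquad
\|u_0\phi_l\|_{H^{-1/4}}\le l^{3\be-\frac14+\eps},\qquad
\Big|\int_\T\QQ\phi_l\,dx\Big|\gtrsim l^{4\be}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\E|f_l(x)|^2\sim l^{2\be}$. Then $\E\|\phi_l\|_{L^2}^2=2\kappa^2$, and Fatou's lemma gives the first claim. The $L^\infty$ bound is proved as in Lemma~\ref{LEM:obj}. Since $\E[f_l^2]=0$ and $\E[u_0f_l]=\kappa$, Wick's formula (applied to $u_0^L$, with $L\to\infty$) gives
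\[
u_0\phi_l={:}u_0f_l^2{:}+2\kappa f_l,\qquad
\int\QQ\phi_l\,dx=\int{:}u_0^2f_l^2{:}\,dx+4\kappa\int{:}u_0f_l{:}\,dx+2\kappa^2.
\]
In the second identity we used that $\phi_l$ has mean zero. It follows that
\[
\E\|u_0\phi_l\|_{H^{-1/4}}^2\les\kappa^2\max_{2l<n'\le4l}\sum_n\jb n^{-\frac12}\jb{n-n'}^{-2\al}+\kappa^3l^{-\frac12}\les l^{6\be-\frac12}\log l.
\]
By \eqref{conv}, $\int\QQ\phi_l\,dx$ has mean $2\kappa^2$ and variance $\les\kappa^2l^{4\be-1}\log l$. Chebyshev's inequality and the Borel-Cantelli lemma finish the proof.
\end{proof}

The next lemma is our substitute for independence. Let $|\cdot|$ be the Euclidean norm on $\R^\nu$, let $G$ be a standard Gaussian vector, and let $g$ be a centred Gaussian vector with covariance at most $\Id$. We use two facts. First, $\E\|g\|^2\le\E\|G\|^2$ for every norm, by Jensen's inequality. Second, for every nonempty closed set $\mathsf C$,
\begin{equation}\label{maurey}
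\E\exp\big(\tfrac14\dist(g,\mathsf C)^2\big)\le\PP(g\in\mathsf C)^{-1}.
\end{equation}
For $g=G$ this is Maurey's inequality \cite{Mau}. The general case follows because $g$ is, in law, the image of $G$ under a linear contraction.

\begin{lemma}[Decoupling]\label{LEM:dec}
Let $g$ be as above, let $R\ge1$, and let $\|\cdot\|_*$ be a norm on $\R^\nu$ with $\E\|G\|_*^2\le\Ld^2$. Let $E_1,\dots,E_d$ be antisymmetric matrices with $\sum_i\|E_i\|_\op^2\le1$, and let $\UU$ be a set of at most $e^R$ measurable maps from $[0,1]$ to the orthogonal group. With probability at least $1-2e^{-R}$, the following holds. For every $U\in\UU$ and every $h\in L^2([0,1];\R^d)$ with $\|h\|_{L^2}^2\le R$, there is an absolutely continuous $\eta:[0,1]\to\R^\nu$ such that
\[
|\eta(0)-g|+\int_0^1\Big|\dot\eta-\sum_ih_iU^{-1}E_iU\eta\Big|\,dt\le10R^{\frac12},\qquad
\int_0^1\|U\eta\|_*^2\,dt\le6\Ld^2.
\]
\end{lemma}

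\begin{proof}
Fix $U$ and write $E_i(t)=U(t)^{-1}E_iU(t)$. On an auxiliary Wiener space, with expectation $\mathbf E$ and $d$-dimensional Brownian motion $B$, solve the linear It\^o equation
\[
dS=\sum_iE_i(t)S\,dB_i-\tfrac12S\,dt,\qquad S(0)=\Id.
\]
By antisymmetry, $d|S\xi|^2=\big(\sum_i|E_i(t)S\xi|^2-|S\xi|^2\big)dt\le0$ for each $\xi\in\R^\nu$. Thus $\|S(t)\|_\op\le1$, and for fixed $B$ and $t$ the vector $U(t)S(t)g$ has covariance at most $\Id$. By Markov's inequality, the closed convex set
\[
\mathsf C_B=\Big\{\xi:\int_0^1\|U(t)S(t)\xi\|_*^2\,dt\le2\Ld^2\Big\}
\]
contains $g$ with probability at least $\frac12$. Now use \eqref{maurey}, Fubini's theorem, Markov's inequality and a union bound. With probability at least $1-2e^{-R}$,
\begin{equation}\label{goodg}
\mathbf E\exp\big(\tfrac14\dist(g,\mathsf C_B)^2\big)\le e^{2R}\qquad\text{for every }U\in\UU.
\end{equation}
This event does not involve $h$.

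Fix $g$ satisfying \eqref{goodg}, and fix $U$ and $h$. Let $\xi_B$ be the point of $\mathsf C_B$ nearest to $g$. Let $\mathbf E^h$ denote expectation for the shifted Wiener measure under which $\widetilde B=B-\int_0^\cdot h\,dt$ is a Brownian motion. By the Cameron-Martin theorem, this measure is equivalent to the original one and has relative entropy $\frac12\|h\|_{L^2}^2$. The entropy inequality $\mathbf E^hF\le\log\mathbf Ee^F+\frac12\|h\|_{L^2}^2$ and \eqref{goodg} give
\begin{equation}\label{cost}
\mathbf E^h|\xi_B-g|^2\le10R.
\end{equation}
Define
\[
\eta(t)=e^{t/2}\,\mathbf E^h[S(t)\xi_B].
\]
Then $|\eta(0)-g|^2\le10R$. As $\xi_B\in\mathsf C_B$, Jensen's inequality gives $\int_0^1\|U\eta\|_*^2dt\le2e\Ld^2$.

The processes $B$ and $\widetilde B$ generate the same filtration $(\mathcal F_t)$. By martingale representation and \eqref{cost},
\[
\xi(t):=\mathbf E^h[\xi_B\mid\mathcal F_t]=\xi(0)+\sum_i\int_0^t\kappa_i\,d\widetilde B_i,\qquad
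\mathbf E^h\int_0^1\sum_i|\kappa_i|^2dt\le10R.
\]
Since $S$ is adapted, $\eta(t)=e^{t/2}\mathbf E^h[S(t)\xi(t)]$. Apply It\^o's product rule with $dB_i=d\widetilde B_i+h_i\,dt$. The stochastic integrals have mean zero because $S$ is bounded, and we obtain
\[
\dot\eta=\sum_ih_iE_i(t)\eta+e^{t/2}\,\mathbf E^h\sum_iE_i(t)S\kappa_i.
\]
Finally, $|\sum_iE_i(t)S\kappa_i|^2\le\sum_i|\kappa_i|^2$, so the last term has $L^2_t$ norm at most $(10eR)^{\frac12}$.
\end{proof}

\section{Uniform probabilistic linear theory}

In this section we construct approximate solutions to \eqref{lin} at the frequencies between $N$ and $M$. Call a measurable $V:[0,T]\times\T\to\R$ \emph{admissible} if each $V(t)$ is a trigonometric polynomial of degree at most $N/8$ with $\|V(t)\|_{H^1}\le W/T$.

\begin{proposition}\label{PROP:lin}
Let $N<k\le M$ be dyadic. Outside an event of probability at most $N^{-2}$, the following holds for every $T>0$ and every admissible $V$. There is an absolutely continuous path $z_k$ of real trigonometric polynomials, with frequencies in $k/4\le|n|\le4k$, such that
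\begin{gather}
\sup_{0\le t\le T}\|z_k(t)\|_{L^2}+\Big(\frac1T\int_0^T\|z_k\|_{L^\infty}^2dt\Big)^{\frac12}\lea k^\be,\label{zk1}\\
\|z_k(0)-\P_ku_0\|_{L^2}+\int_0^T\|\dt z_k+\vp(Vz_k)\|_{L^2}\,dt\lea k^{-\al}\big(N^{\frac32}k^{-1}+N^{\frac3{10}}\big).\label{zk2}
\end{gather}
\end{proposition}

The path $z_k$ may depend on the values of $V$ at all times in $[0,T]$. Rescaling time, we assume $T=1$ in the rest of this section. Put
\[
c=W/k,\qquad D=k/J,\qquad R=\rho^4\big(J+J^5k^{-2}\big).
\]
Then $cD=J^2$, both $c$ and $D$ lie in $[N^{\frac25},N^{\frac45}]$, and $R\lea k$.

\subsection{Reduction to band matrices}

Let $\nu=64k+1$ and $\Delta=2\pi/\nu$. We identify a real trigonometric polynomial $\xi$ of degree at most $32k$ with the vector of its values on the lattice $\Delta\Z/2\pi\Z$. Then $|\xi|=\nu^{\frac12}\|\xi\|_{L^2}$ and $\|\xi\|_{L^\infty}\les|\xi|_\infty\log\nu$, where $|\xi|_\infty$ is the maximum norm on the lattice.

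The multiplier $\vp_k=\vp(\P_{\le8k}-\P_{\le k/16})$ acts on $\R^\nu$ as $\xi\mapsto\sum_{|p|\le32k}\Phi_p\,\xi(\cdot+p\Delta)$. Here $\Phi_{-p}=-\Phi_p\in\R$, and summation by parts gives $|\Phi_p|\les_rk^{-1}\jb p^{-r}$ for every $r$. Let $\Phi$ be the matrix obtained by keeping only $|p|\le\rho$, so that $\|\Phi-\vp_k\|_\op\les N^{-10}$. For a real function $f$, acting by multiplication on the lattice, define the antisymmetric matrix
\[
\LL(f)=-\tfrac12(f\Phi+\Phi f).
\]

Let $\Pi=\P_{k/2}+\P_k+\P_{2k}$. We claim that, for admissible $V$,
\begin{equation}\label{disc}
\|\Pi\LL(V)\xi+\vp(V\Pi\xi)\|_{L^2}\lea Wk^{-2}|\xi|_\infty.
\end{equation}
Up to a negligible error we may replace $\Phi$ by $\vp_k$. Products on the lattice differ from true products only at frequencies $|n|\ge31k$, which $\Pi$ removes. Also $\vp=\vp_k$ on the frequencies of $V\Pi\xi$. The function in \eqref{disc} thus becomes $\vp_k[V,\Pi]\xi-\frac12\Pi[V,\vp_k]\xi$. For a convolution operator with kernel $\mathsf k$ on $\R$, Minkowski's inequality gives
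\[
\|[V,\mathsf k*]\xi\|_{L^2}\le\|x\mathsf k\|_{L^1}\|\dx V\|_{L^2}\|\xi\|_{L^\infty}.
\]
The factor $\|x\mathsf k\|_{L^1}$ is $O(k^{-1})$ for $\Pi$ and $O(k^{-2})$ for $\vp_k$. This proves \eqref{disc}.

For a small constant $c_0$, the vector $g=c_0k^{-\be}\P_ku_0\in\R^\nu$ has covariance at most $\Id$. Indeed, its covariance is circulant, with eigenvalues $\les c_0^2\nu k^{-2\be-2\al}\les c_0^2$. It suffices to find an absolutely continuous $\zeta:[0,1]\to\R^\nu$ with
\begin{equation}\label{goal}
|\zeta(0)-g|+\int_0^1|\dot\zeta-\LL(V)\zeta|\,dt\lea R^{\frac12},\qquad \int_0^1|\zeta|_\infty^2\,dt\lea1.
\end{equation}
To see this, put $z_k=c_0^{-1}k^\be\Pi\zeta$. Since $k^\be\nu^{-\frac12}\sim k^{-\al}$ and $Wk^{-\frac32}\le J^{\frac52}k^{-1}$, \eqref{zk2} follows from \eqref{disc} and \eqref{goal}. By antisymmetry, $|\zeta(t)|$ has total variation $\lea R^{\frac12}\lea k^{\frac12}$, and its $L^2_t$ norm is also $\lea k^{\frac12}$. Together with the second bound in \eqref{goal}, this gives \eqref{zk1}.

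For $q\in\N$, let $\BB_q$ be the space of antisymmetric matrices of the form
\[
(\Ta\xi)(x)=\sum_{|p|\le q\rho}\theta_p(x)\,\xi(x+p\Delta),
\]
where the $\theta_p$ are real trigonometric polynomials of degree at most $qJ$. We only use $q$ bounded in terms of $\delta$. The $\theta_p$ are then determined by $\Ta$, and $\dim\BB_q\les\rho J$. Put
\[
\|\Ta\|_0=\sum_p\|\theta_p\|_{L^\infty},\qquad \|\Ta\|_1=\|\Ta\|_0+J^{-\frac12}\sum_p\|\dx\theta_p\|_{L^\infty}.
\]
Then $\|\Ta\|_\op\le\|\Ta\|_0$, and $\|\Ta\|_1\les J^{\frac12}\|\Ta\|_0$ by Bernstein's inequality. The $p$-th coefficient of a commutator $[\Ta,\widetilde\Ta]$ is
\begin{equation}\label{coef}
\sum_{p_1+p_2=p}\Big(\theta_{p_1}(x)\big[\widetilde\theta_{p_2}(x+p_1\Delta)-\widetilde\theta_{p_2}(x)\big]-\widetilde\theta_{p_2}(x)\big[\theta_{p_1}(x+p_2\Delta)-\theta_{p_1}(x)\big]\Big).
\end{equation}
The shifts here are $O(\rho/k)$. So for $\Ta,\widetilde\Ta\in\BB_q$ we have $[\Ta,\widetilde\Ta]\in\BB_{2q}$ and
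\begin{equation}\label{br1}
\|[\Ta,\widetilde\Ta]\|_1\les J^{\frac12}\|[\Ta,\widetilde\Ta]\|_0\les\rho D^{-1}\|\Ta\|_1\|\widetilde\Ta\|_1.
\end{equation}
The coefficients of $\LL(f)$ are $-\frac12\Phi_p(f(x)+f(x+p\Delta))$. If $f$ has degree at most $N$, we estimate these coefficients in $\ell^2$ in \eqref{coef}, and obtain
\begin{equation}\label{br2}
\big|[\Ta,\LL(f)]\xi\big|\les\rho k^{-\frac32}\|\Ta\|_0\big(\|\dx f\|_{L^2}+J\|f\|_{L^2}\big)|\xi|_\infty.
\end{equation}

\subsection{The low modes of the potential}

Write $V=V^\flat+V^\sharp$, where $V^\flat$ contains exactly the modes $|n|\le J$. Let
\[
\KK=\big\{\Ta\in\BB_q:\|\Ta\|_0\le\rho D^{\frac12}\big\},
\]
with $q=q(\delta)$ fixed by the next lemma. It says that, up to a factor $e^\Ta$ with $\Ta\in\KK$, there are few propagators generated by $V^\flat$.

\begin{lemma}\label{LEM:count}
There are $q=q(\delta)$ and a set $\UU$ of at most $e^R$ piecewise smooth maps from $[0,1]$ to the orthogonal group with the following property. For each admissible $V$ there are $U\in\UU$ and a piecewise Lipschitz $\Ta:[0,1]\to\KK$ such that $\Gamma=e^\Ta U$ is Lipschitz, $\Gamma(0)=\Id$, and
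\[
\|\dot\Gamma-\LL(V^\flat)\Gamma\|_\op\le N^{-5}\qquad\text{for almost every }t.
\]
\end{lemma}

\begin{proof}
Divide $[0,1]$ into steps of length $\tau=\lceil\rho^2c/D\rceil^{-1}$, and put $b=c\tau$. Then
\begin{equation}\label{bb}
b\le\rho^{-2}D,\qquad b\le\min(c,D)\le J.
\end{equation}
In the first two parts of the proof we work on a single step $[t_0,t_0+\tau]$.

\smallskip
\emph{A coarse approximation of $V^\flat$.} For dyadic $l\le J$, let $V_l$ consist of the modes $l/2<|n|\le l$ of $V$, with $n=0$ included in $V_1$. Divide the step into $\lceil b(Dl)^{-\frac12}\rceil$ equal parts. On each part, replace $V_l$ by its time average, rounded to a fixed $N^{-10}$-net of the $H^1$ ball of radius $W$ in these modes. Call the result $\widetilde V_l$, and put
\[
X=\LL(V^\flat),\qquad Y=\LL\Big(\sum_l\widetilde V_l\Big).
\]
Both $V_l$ and $\widetilde V_l$ are $O(Wl^{-\frac12})$ in $L^\infty$, and their derivatives are $O(Wl^{\frac12})$. The integral of $V_l-\widetilde V_l$ over each complete part vanishes up to rounding. Therefore $k^{-1}\|\int_{t_0}^t(V_l-\widetilde V_l)dt'\|_{L^\infty}\les D^{\frac12}$, and
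\begin{equation}\label{XY}
\|X\|_1+\|Y\|_1\les c,\qquad \Big\|\int_{t_0}^t(X-Y)\,dt'\Big\|_0\les D^{\frac12}\log N.
\end{equation}
By \eqref{bb}, the logarithm of the number of possible $Y$ on this step is
\[
\les\log N\sum_{l\le J}l\big(1+b(Dl)^{-\frac12}\big)\les\big(J+bD^{-\frac12}J^{\frac12}\big)\log N\les J\log N.
\]

\smallskip
\emph{The correction $\Ta$.} If $\dot U=YU$ and $\Gamma=e^\Ta U$, then
\begin{equation}\label{defect}
\dot\Gamma\Gamma^{-1}-X=\int_0^1e^{s\ad_\Ta}\dot\Ta\,ds+e^{\ad_\Ta}Y-X,\qquad \ad_\Ta=[\Ta,\cdot\,].
\end{equation}
Let $r=\lceil10/\delta\rceil$. Starting from $\Xi_0=X-Y$, define for $0\le j\le r$
\[
\Ta_j(t)=\int_{t_0}^t\Xi_j\,dt',\qquad
\Xi_{j+1}=X-Y-\sum_{i=1}^r\ad_{\Ta_j}^i\Big(\frac{\Xi_j}{(i+1)!}+\frac Y{i!}\Big).
\]
All these matrices lie in $\BB_q$ for some $q=q(\delta)$. If $\sup_t\|\Xi_j\|_1\les c$, then $\|\Ta_j\|_1\les b$. By \eqref{br1} and \eqref{bb}, each application of $\ad_{\Ta_j}$ then gains a factor $O(\rho^{-1})$ in $\|\cdot\|_1$. The same gain holds for differences, since $\|\Ta_j-\Ta_{j-1}\|_1\le\tau\sup_t\|\Xi_j-\Xi_{j-1}\|_1$. By induction,
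\[
\sup_t\|\Xi_j\|_1\les c,\qquad \sup_t\|\Xi_{j+1}-\Xi_j\|_1\les\rho^{-j-1}c.
\]
Take $\Ta=\Ta_r$ and expand the exponentials in \eqref{defect} to order $r$. The resulting polynomial equals $\Xi_r-\Xi_{r+1}$. Since $e^{s\ad_\Ta}$ preserves the operator norm, the Taylor remainder is bounded by $\|\ad_\Ta^{r+1}\Xi_r\|_\op+\|\ad_\Ta^{r+1}Y\|_\op$. Thus \eqref{defect} has operator norm $\les\rho^{-r-1}c\le N^{-9}$.

Next, estimate the outermost commutators in the definition of $\Xi_r$ in the norm $\|\cdot\|_0$, using \eqref{br1}. This gives $\|\Xi_r-(X-Y)\|_0\les J^{-\frac12}c$. By \eqref{bb} and \eqref{XY},
\[
\|\Ta\|_0\les D^{\frac12}\log N+bJ^{-\frac12}\les D^{\frac12}\log N.
\]
Hence $\Ta\in\frac12\KK$ for large $N$.

\smallskip
\emph{Joining the steps.} Fix an $N^{-10}$-net of $\KK$ for $\|\cdot\|_0$, with at most $\exp(C\rho J\log N)$ elements. Choose $\Ta^*$ in the net nearest to $\Ta(t_0+\tau)$, and add $\tau^{-1}(t-t_0)(\Ta^*-\Ta(t_0+\tau))$ to $\Ta(t)$. The new path stays in $\KK$ and runs from $0$ to $\Ta^*$. The quantity \eqref{defect} changes by $O(N^{-10}(\tau^{-1}+c))=O(N^{-9})$.

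Let $U(0)=\Id$, let $\dot U=YU$ inside each step, and at the end of the step multiply $U$ on the left by $e^{\Ta^*}$. Then $\Gamma=e^\Ta U$ is continuous. The path $U$ is determined by the choices of $Y$ and $\Ta^*$ on all the steps. The logarithm of the number of these choices is
\[
\les\tau^{-1}\rho J\log N\les\rho^3\big(J+J^5k^{-2}\big)\log N,
\]
which is at most $R$ for large $N$.
\end{proof}

The factors $e^\Ta$ are harmless because each of their rows depends, essentially, on few parameters. Define a norm on $\R^\nu$ by
\[
\|\xi\|_*=\sup_{\Ta\in\KK}|e^\Ta\xi|_\infty.
\]

\begin{lemma}\label{LEM:star}
For a standard Gaussian vector $G$, we have $\E\|G\|_*^2\les\rho\log N$.
\end{lemma}

\begin{proof}
Let $\mathbf e_x$ be the unit coordinate vector at the lattice point $x$. As $\KK=-\KK$, we have $\|G\|_*=\sup_{x,\Ta}|\langle G,e^\Ta\mathbf e_x\rangle|$. Fix $x$ and truncate the exponential series at order $\lceil\rho^2D^{\frac12}\rceil$. This shows that, for $\Ta\in\KK$, the vector $e^\Ta\mathbf e_x$ is within $N^{-10}$ of a vector supported where
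\begin{equation}\label{window}
|x'-x|\les\rho^3D^{\frac12}k^{-1}=\rho^3D^{-\frac12}J^{-1}\le N^{-\frac1{10}}J^{-1}.
\end{equation}
By Bernstein's inequality, on such an interval each $\theta_p$ is within $O(N^{-10})$ of its Taylor polynomial of degree $110$ at $x$.

Partition $\KK$ into $\exp(O(\rho\log N))$ classes, in each of which the $O(\rho)$ numbers $J^{-i}\dx^i\theta_p(x)$, $i\le110$, vary by at most $N^{-10}$. If $\Ta$ and $\widetilde\Ta$ are in the same class, their coefficients differ by $O(N^{-10})$ in the region \eqref{window}. By Duhamel's formula,
\[
|e^\Ta\mathbf e_x-e^{\widetilde\Ta}\mathbf e_x|\le\int_0^1|(\Ta-\widetilde\Ta)e^{s\Ta}\mathbf e_x|\,ds\les N^{-9}.
\]
Letting $x$ vary, we find $\|G\|_*\le\max_{\mathbf e}|\langle G,\mathbf e\rangle|+CN^{-9}|G|$, where $\mathbf e$ ranges over $\exp(O(\rho\log N))$ unit vectors. The usual bound for a maximum of Gaussians gives the result.
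\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:lin}]
Let $(e_i)$ be the real orthonormal trigonometric basis of the modes $J<|n|\le N/8$, and let $n_i>0$ be the frequency of $e_i$. Put
\[
E_i=c_1kJ^{\frac12}n_i^{-1}\LL(e_i).
\]
Since $\|\LL(e_i)\|_\op\les k^{-1}$, we have $\sum_i\|E_i\|_\op^2\le1$ for a small constant $c_1$. Apply Lemma~\ref{LEM:dec} to $g$, these matrices, the set $\UU$ and the norm $\|\cdot\|_*$. None of them depends on $V$, and $2e^{-R}\le N^{-2}$.

Now let $V$ be admissible. Then $\LL(V^\sharp)=\sum_ih_iE_i$, where
\[
\|h\|_{L^2}^2\le c_1^{-2}W^2k^{-2}J^{-1}=c_1^{-2}J^5k^{-2}\le R.
\]
Take $U$, $\Ta$ and $\Gamma$ from Lemma~\ref{LEM:count}, take $\eta$ from Lemma~\ref{LEM:dec}, and set $\zeta=\Gamma\eta=e^\Ta U\eta$. We have $\zeta(0)=\eta(0)$ and $|\zeta|_\infty\le\|U\eta\|_*$. By Lemma~\ref{LEM:star}, only the integral in the first part of \eqref{goal} remains to be checked. We compute
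\[
\dot\zeta-\LL(V)\zeta=\big(\dot\Gamma-\LL(V^\flat)\Gamma\big)\eta+\Gamma\big(\dot\eta-U^{-1}\LL(V^\sharp)U\eta\big)+[e^\Ta,\LL(V^\sharp)]U\eta.
\]
The first term has norm at most $N^{-5}\nu^{\frac12}\|U\eta\|_*$. The second has $L^1_t$ norm at most $10R^{\frac12}$. The third equals
\[
\int_0^1e^{(1-s)\Ta}[\Ta,\LL(V^\sharp)]e^{s\Ta}U\eta\,ds.
\]
As $J\|V^\sharp\|_{L^2}\le\|\dx V^\sharp\|_{L^2}\le W$, \eqref{br2} bounds its norm by
\[
C\rho^2k^{-\frac32}D^{\frac12}W\|U\eta\|_*=C\rho^2J^{\frac52}k^{-1}\|U\eta\|_*\les R^{\frac12}\|U\eta\|_*.
\]
Integrating in time proves \eqref{goal}.
\end{proof}

\section{Probabilistic growth bounds on $\T$}

Let $u^L$ be the global smooth solution to \eqref{BBM} with data $u_0^L$. Part (i) of Theorem~\ref{THM} will follow from a bound that is uniform in $L$.

\begin{proposition}\label{PROP:apriori}
There is an absolute constant $C_0$ such that, with
\[
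A=\rho^{C_0}N^{1+\be},\qquad T=W/A=\rho^{-C_0}N^{\frac45-\be},
\]
for all large $N$ and every dyadic $L\ge2M$ we have
\[
\PP\Big(\sup_{0\le t\le T}\|u^L(t)-u_0^L\|_{H^{1/4}}>A\Big)\les N^{-1}.
\]
\end{proposition}

\begin{proof}
We work on the event on which Lemma~\ref{LEM:obj}(b) holds and Proposition~\ref{PROP:lin} holds for every $N<k\le M$. Write $u=u^L$. The estimates below use only $AT=W$ and $T\le N^{\frac45-\be}$, so the powers of $\rho$ hidden in $\lea$ do not depend on $C_0$. We take $C_0$ larger than all of them. A quantity which is $\lea N^{1+\be}$ is then at most $A/2$ for large $N$.

Let $T_*\le T$ be maximal such that $\|\P_{\le N/16}u\|_{H^1}\le A$ on $[0,T_*]$. Since $\|\P_{\le N}u_0\|_{H^1}\lea N^{1+\be}$, we have $T_*>0$. Put $V=\P_{\le N/16}u$ on $[0,T_*]$ and $V=0$ on $(T_*,T]$. This potential is admissible.

\smallskip
\emph{Step 1: frequencies between $N$ and $M$.} Let $\zm=\sum_{N<k\le M}z_k$, with $z_k$ from Proposition~\ref{PROP:lin}. The functions estimated in \eqref{zk2} have frequencies of size $k$. Since $\al>\frac14$, we have $k^{1-\al}m(k)\le K^{1-\al}$, and so
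\[
km(k)\,k^{-\al}\big(N^{\frac32}k^{-1}+N^{\frac3{10}}\big)\le N^{1+\be}+N^{\frac{37}{40}+\frac54\be}\le2N^{1+\be}.
\]
Consequently,
\begin{equation}\label{mid}
\big\|I\big(\zm(0)-(\P_{\le M}-\P_{\le N})u_0\big)\big\|_{H^1}+\int_0^T\big\|I\big(\dt\zm+\vp(V\zm)\big)\big\|_{H^1}dt\lea N^{1+\be}.
\end{equation}

\smallskip
\emph{Step 2: frequencies above $M$.} Here an explicit approximation is enough. Set
\[
w(t)=\int_0^tV\,dt',\qquad \zh(t)=Z_{w(t)}.
\]
Then $\zh(0)=\P_{>M}u_0^L$ and $\|w\|_{H^1}\le W$. In particular $|w|\le N^2$, and $\|\dx w\|_{L^\infty}\le N^{\frac12}W\le MN$. We have $\zh^2-\mu=Q_w$ and $\partial_\ld Z=-\vp Z$, and $Z$ has frequencies $|n|\ge M$. Lemmas~\ref{LEM:comp} and \ref{LEM:obj} therefore give
\begin{equation}\label{hi1}
\|\P_{\le l}\zh\|_{L^\infty}\les\rho l^\g,\qquad \|\P_{\le l}(\zh^2-\mu)\|_{L^\infty}\les\rho l^{2\g}\qquad(l\ge N).
\end{equation}

Let $H_\ld=\vp Z_\ld$ and $\widetilde H_\ld=(1-\dx^2)^{-1}Z_\ld$. For $|\ld|\le N^2$,
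\begin{equation}\label{Hbd}
M\|H_\ld\|_{L^\infty}+M^{\frac23}\|H_\ld\|_{\CC^{1/3}}+M^2\|\partial_\ld H_\ld\|_{L^\infty}+M^2\|\widetilde H_\ld\|_{L^\infty}\lea M^\be.
\end{equation}
We have $\dt\zh=-VH_w$. The identity $\vp\dx=-\Id+(1-\dx^2)^{-1}$ and the chain rule give
\[
V\zh=-\dx(VH_w)+F,\qquad F=V\widetilde H_w+(\dx V)H_w+V(\dx w)(\partial_\ld H)_w.
\]
Using the same identity again,
\[
\dt\zh+\vp(V\zh)=-(1-\dx^2)^{-1}(VH_w)+\vp F.
\]
By \eqref{Hbd}, $\|VH_w\|_{L^2}+\|F\|_{L^2}\lea A(M^{\be-1}+WM^{\be-2})$. As $W\ge M$, it follows that
\begin{equation}\label{hi2}
\int_0^T\|\dt\zh+\vp(V\zh)\|_{H^1}\,dt\lea W^2M^{\be-2}=N^{\frac45+\frac75\be}\le N^{1+\be}.
\end{equation}
Moreover, \eqref{Hbd} implies
\[
|H_w(x)-H_w(x')|\lea M^{\be-\frac23}|x-x'|^{\frac13}+M^{\be-1}\min(1,N|x-x'|).
\]
Hence $\|VH_w\|_{\CC^{1/3}}\lea AM^{\be-\frac23}$, and
\begin{equation}\label{hi3}
\|\zh(t)-\zh(0)\|_{H^{1/4}}\lea WM^{\be-\frac23}=N^{\frac{13}{15}+\frac75\be}\le N^{1+\be}.
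\end{equation}

\smallskip
\emph{Step 3: the energy estimate.} Put $z=\zm+\zh$, $y=u-z$ and $\EE(t)=\|Iy(t)\|_{H^1}$. With $\RR=\dt z+\vp(Vz)$, the equation for $y$ is
\begin{equation}\label{yeq}
\dt y=-\tfrac12\vp(y^2)-\vp\big((y-V)z\big)-\tfrac12\vp(z^2-\mu)-\RR.
\end{equation}
By \eqref{mid} and \eqref{hi2},
\begin{equation}\label{E0}
\EE(0)+\int_0^T\|I\RR\|_{H^1}\,dt\lea N^{1+\be}.
\end{equation}

Let $\Ld(t)=\|\zm(t)\|_{L^\infty}+\rho M^\g$. By \eqref{zk1}, $\int_0^T\Ld^2dt\lea TM^{2\be}$. By \eqref{hi1}, both $\zm$ and $\zh$ satisfy the hypothesis of Lemma~\ref{LEM:prod} with constant $C\Ld(t)$. Write
\[
z^2-\mu=\zm(\zm+2\zh)+(\zh^2-\mu).
\]
The function $\zm$ has degree at most $4M$, and $2\g<\frac34$. So Lemma~\ref{LEM:prod} and \eqref{hi1} give $\|z^2-\mu\|_{H^{-3/4}_M}\les\Ld^2$. On $[0,T_*]$ we have
\begin{equation}\label{Vy}
V=\P_{\le N/16}\,y+\P_{\le N/16}\,\zh.
\end{equation}
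Thus $\|y-V\|_{H^{1/4}_M}\les N^{-1}\EE+\Ld$, by \eqref{Ibd} and \eqref{hi1}.

Apply $I$ to \eqref{yeq} and take the $H^1$ inner product with $Iy$. Lemmas~\ref{LEM:prod} and \ref{LEM:comm} and \eqref{Ibd} yield
\[
\frac{d}{dt}\EE\les\big(K^{-\frac32}\EE+N^{-1}\Ld\big)\EE+\Ld^2+\|I\RR\|_{H^1}
\]
almost everywhere on $[0,T_*]$. Since $\be<\frac14$,
\begin{gather*}
\int_0^T\big(K^{-\frac32}A+N^{-1}\Ld\big)dt\lea N^{-\frac3{40}}+N^{-\frac15+\frac25\be}\le2N^{-\frac3{40}},\\
\int_0^T\Ld^2\,dt\lea N^{\frac45+\frac95\be}\le N^{1+\be}.
\end{gather*}
The first integral is at most $1$ if $\delta$ is small and $N$ is large. As long as $\EE\le A$, Gronwall's inequality and \eqref{E0} give $\EE\lea N^{1+\be}$, and hence $\EE\le A/2$. By continuity, $\EE\lea N^{1+\be}$ on all of $[0,T_*]$.

Now \eqref{Vy} and \eqref{hi1} give $\|V\|_{H^1}\lea N^{1+\be}$ on $[0,T_*]$, so $T_*=T$. Finally, by \eqref{Ibd}, \eqref{zk1} and \eqref{hi3},
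\[
\|u(t)-u(0)\|_{H^{1/4}}\lea\EE(t)+\EE(0)+M^{\frac14+\be}+N^{1+\be}\lea N^{1+\be}
\]
for all $t\in[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM}]
\emph{Global existence and \textup{(i)}.} We use Lemma~\ref{LEM:prod} with $M=1$ and the embedding $H^{\frac14}\subset L^4$. They show that the vector field in \eqref{veq} is Lipschitz on bounded subsets of $H^{\frac14}$. It also depends continuously, uniformly on such sets, on $(u_0,\QQ)\in\CC^{-\g}\times\CC^{-2\g}$. So \eqref{veq} has a unique maximal solution $v\in C([0,T_{\max});H^{\frac14})$, which is unbounded if $T_{\max}<\infty$. By Lemma~\ref{LEM:obj}(a) and continuous dependence, $u^L(t)-u_0^L\to v(t)$ in $H^{\frac14}$ for each $t<T_{\max}$.

Write $A_N$ and $T_N$ for the quantities in Proposition~\ref{PROP:apriori}. By Fatou's lemma, with probability $1-O(N^{-1})$ we have $\sup_{[0,T_N]}\|u^L-u_0^L\|_{H^{1/4}}\le A_N$ for infinitely many $L$. On this event, $T_{\max}>T_N$ and $\sup_{[0,T_N]}\|v\|_{H^{1/4}}\le A_N$. By the Borel-Cantelli lemma, this holds almost surely for all large $N\in2^{20\N}$. Hence $T_{\max}=\infty$ and
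\[
\|v(t)\|_{H^{1/4}}\le C(\omega,\delta)(1+t)^{a_\delta},\qquad a_\delta=\frac{1+\be+C_0\delta}{\frac45-\be-C_0\delta}.
\]
We let $\delta\to0$ along a sequence, and note that $a_\delta\to a_+$. Negative times follow from the symmetry $u(t)\mapsto-u(-t)$, which preserves the law of the data. Since $u_0\in H^{\al-\frac12-\eps}$, this proves (i).

\smallskip
\emph{Smoothing.} Decompose $vu_0$ as in \eqref{para}, with $M=1$. For $v\in H^{\frac14}$, the first sum and $v^2$ lie in $L^2$, and the second sum lies in $B^{-\g}_{2,\infty}$. As $\QQ\in\CC^{-2\g}$, \eqref{veq} gives $v\in C(\R;H^s)$ for all $s<1-2\g$. We may take $s>\frac12$. Then $v$ and $v^2$ are bounded functions, the second sum lies in $\CC^{-\g}$, and the first lies in $H^{s-\g}\subset\CC^{-\g}$. All these bounds are locally uniform in time. Using \eqref{veq} again, we get $v\in C(\R;\CC^{1-2\g})$. Since $1-2\g=2\al-2\delta$, the first half of (iii) follows.

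\smallskip
\emph{Lower bounds.} Let $t>0$ and $\mathcal A(t)=\sup_{[0,t]}\|v\|_{H^{1/4}}$, and let $0<\eps<\frac18$. We invert $\vp$ on the nonzero modes in \eqref{veq} and integrate against $\phi_l$, whose frequencies lie in $(2l,4l]$. The function $(\P_{\le l/2}v)^2$ does not contribute, so
\[
\Big|\int_\T v^2\phi_l\,dx\Big|\les\|\P_{>l/2}v\|_{L^2}\|v\|_{L^2}\|\phi_l\|_{L^\infty}.
\]
By Lemma~\ref{LEM:test}, almost surely, for all $l\ge l_0(\omega,\eps)$ and all $t>0$,
\begin{equation}\label{low}
l^{4\be}\les t^{-1}l\,\|\P_{>l/2}v(t)\|_{L^2}\|\phi_l\|_{L^2}+\mathcal A(t)\,l^{3\be-\frac14+\eps}+\mathcal A(t)^2\,l^{2\be-\frac14+\eps}.
\end{equation}

First fix $t$, and let $l\to\infty$ along a sequence on which $l^{-2\be}\|\phi_l\|_{L^2}$ is bounded. The last two terms are $o(l^{4\be})$, so $l^{1-2\be}\|\P_{>l/2}v(t)\|_{L^2}$ does not tend to zero. As $1-2\be=2\al$, we conclude that $v(t)\notin H^{2\al}$. The same argument applies for $t<0$, which completes the proof of (iii).

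Next let $t$ be large, choose a dyadic $l$ with $l^{\frac78-\be}\sim t$, and write $\mathcal A(t)=\vartheta\,l^{\be+\frac18}$. Insert $\|\P_{>l/2}v(t)\|_{L^2}\les\mathcal A(t)l^{-\frac14}$ and $\|\phi_l\|_{L^2}\le l^{2\be+\eps}$ in \eqref{low}. We obtain $1\les l^\eps(\vartheta+\vartheta^2)$, and so $\vartheta\gtrsim l^{-\eps}$. Since
\[
\frac{\be+\frac18}{\frac78-\be}=\frac{5-8\al}{3+8\al}=a_-
\]
and $\eps$ is arbitrary, (ii) follows.
\end{proof}

\end{document}
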